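\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\wh}{\widehat}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fG}{\mathfrak{G}}
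\newcommand{\fX}{\mathfrak{X}}
\newcommand{\bH}{\mathbf{H}}

\begin{document}
\title{A short proof of Shiho's triviality theorems
for convergent isocrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A conjecture of de Jong predicts that convergent isocrystals on a
simply connected projective smooth variety in characteristic $p>0$
are trivial. For varieties which lift to characteristic zero, Shiho
proved this assuming the existence of lattices of arbitrarily high
level with stable or semistable reduction. We give a short proof of
his two theorems by passing to a limit of lattices. The proof also
shows that one lattice of sufficiently high level is enough.
\end{abstract}

\tableofcontents

\section*{Introduction}

Let $X$ be a connected projective smooth variety over an
algebraically closed field $k$, with $\pi_1^{\et}(X)=1$. If $k$ has
characteristic zero, $X$ carries no nontrivial vector bundle with
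integrable connection, by a theorem of Malcev \cite{malcev} and
Grothendieck \cite{grothendieck}. If $k$ has characteristic $p>0$,
the same holds for stratified bundles, that is, $\cO_X$-coherent
modules over the ring of all differential operators. This was
conjectured by Gieseker \cite{gieseker} and proved by Esnault and
Mehta \cite{em}. De Jong then proposed a $p$-adic counterpart, whose
convergent form is the following. Here $V$ is a complete discrete
valuation ring of mixed characteristic with residue field $k$,
fraction field $K$ and uniformizer $\varpi$.

\begin{conj}[de Jong]
All convergent isocrystals on $X/K$ are trivial.
\end{conj}

Suppose that $X$ has a projective smooth lift over $V$. Shiho
\cite[Theorems 1.7 and 1.9]{shiho} proved that a convergent
isocrystal is trivial if it satisfies one of two conditions (A),
(B), recalled in Corollary \ref{cor:shiho}. Both ask for lattices of
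unbounded level, in Frobenius antecedents of the isocrystal, with
(semi)stable reduction. The closest later result is due to Esnault
and Shiho \cite[Theorem 0.2]{es} (see also \cite{es2}). They take
$V=W(k)$, need no lift of $X$, and assume that every Frobenius
antecedent has a lattice with strongly $\mu$-semistable reduction.

The proofs in \cite{shiho} and \cite{es} follow a common plan. They
first prove a version of the Esnault--Mehta theorem for long finite
chains of Frobenius pullbacks, by means of filtrations with stable
quotients and the moduli of stable sheaves. They then obtain
triviality modulo powers of $\varpi$ by studying deformation
classes. In \cite{shiho}, this second step rests on valuation
estimates for the level raising Frobenius pullback. A third step is
needed there to compare different lattices, using Langton's theorem
for (A) and the moduli of semistable sheaves over $V$ for (B).

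In this note we replace these three steps by one passage to the
limit. We prove a statement about a single sheaf with an action of
differential operators of bounded order (Theorem \ref{thm:main}),
from which both theorems of Shiho follow at once.

The argument runs as follows. Suppose that there are counterexamples
of every order. Their reductions form a bounded family, so they are
$V$-points of one Quot scheme. Along an ultrafilter these points
have a limit, with values in a larger complete discrete valuation
ring. Operators of \emph{all} orders act on the limit sheaf, so the
Esnault--Mehta theorem applies in its original form and shows that
this sheaf is free. Freeness is an open condition on the generic
fiber of the Quot scheme. Hence one of the counterexamples has free
generic fiber, which gives a contradiction.

The two deep results which we quote are the starting points of the
earlier proofs as well: the Esnault--Mehta theorem, and Langer's
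boundedness theorem \cite{langer}, on which the moduli spaces above
are built. (We use the former as stated in \cite{em}; Shiho needs
only its $\mu$-stable case.) No result of \cite{shiho} or \cite{es}
is assumed. Our argument does use the lift of $X$, so it does not
recover the non-liftable case of \cite{es}.

Several ingredients are borrowed. Parametrizing actions of
differential operators over a Quot scheme is Simpson's construction
\cite[\S 3]{simpson}. Obtaining uniform bounds from ultraproducts is
a classical method (see \cite{ds}), and our larger valuation ring is
a catapower in the sense of \cite{schoutens}. Lemma \ref{lem:zero}
is well known and is also used in \cite{shiho}. Finally, for
$V=W(k)$ and up to isogeny, Proposition \ref{prop:strat} is
contained in \cite[Corollary 0.3]{es}, where it is presented as a
consequence of the theorem on semistable lattices. We prove it
directly and argue in the opposite direction.

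\section{Preliminaries and statement of results}

We keep $k$, $V$, $K$, $\varpi$ as above, with $k$ of characteristic
$p>0$. The ramification index $e$ of $V$ is arbitrary. Let $\fX$ be
a projective smooth $V$-scheme with connected special fiber $X$, and
let $\cX$ be its $p$-adic completion. Hilbert polynomials and
(semi)stability refer to a fixed ample line bundle $\cO(1)$ on
$\fX$. As in \cite{shiho}, (semi)stable and $\mu$-(semi)stable
sheaves are torsion free. Base change to a ring $R$ is denoted by a
subscript $R$. We call a sheaf \emph{free} if it is globally
isomorphic to $\cO^r$ for some $r$.

For a Noetherian $V$-algebra $R$, let $\cD_R=\bigcup_n\cD_{R,n}$ be
the sheaf of all differential operators of $\fX_R$ over $R$,
filtered by order \cite[IV, 16.8, 16.11]{ega}. Each $\cD_{R,n}$ is
an $\cO$-bimodule which is locally free of finite rank on either
side, and its formation commutes with change of $R$. In local
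coordinates it has the basis $\partial^{[l]}$ $(|l|\leq n)$, where
$l!\,\partial^{[l]}=\partial^l$.

\begin{defn}\label{def:action}
An action of order $n$ on a coherent sheaf $M$ on $\fX_R$ is an
$\cO$-linear map $\cD_{R,n}\otimes_{\cO}M\lra M$, written
$\delta\otimes s\mapsto\delta s$, such that
\[
1s=s,\qquad \delta(\delta's)=(\delta\delta')s
\quad(\delta\in\cD_{R,a},\ \delta'\in\cD_{R,b},\ a+b\leq n).
\]
\end{defn}

Actions can be restricted to lower orders and pulled back along
$R\lra R'$. A compatible system of actions of all orders is the same
as a $\cD_R$-module structure. An action of order at least $2$
defines an integrable connection $\nabla$ on $M$.

We view a convergent isocrystal $\cE$ on $X/K$ as an
$\cO_{\cX,\Q}$-coherent module over Berthelot's ring
$\cD^{\dagger}_{\cX,\Q}=\varinjlim_m\wh{\cD}^{(m)}_{\cX,\Q}$.
Passing to the underlying module with connection is fully faithful
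(\cite[4.1.4]{berthelot}, \cite[\S 2]{ogus}). Thus $\cE$ is trivial
exactly when its connection is isomorphic to $(\cO_{\cX,\Q},d)^r$.
By a \emph{lattice of level $m$} in $\cE$ we mean a $p$-torsion free
$\cO_{\cX}$-coherent $\wh{\cD}^{(m)}_{\cX}$-module $\cG$ with
$\Q\otimes_{\Z}\cG=\cE$ as $\wh{\cD}^{(m)}_{\cX,\Q}$-modules. Its
\emph{reduction} is the $\cO_X$-module $\cG/\varpi\cG$. (Shiho also
requires quasi-nilpotence, which we shall not need.)

The ring $\wh{\cD}^{(m)}_{\cX}$ contains the operators
$\lfloor l/p^m\rfloor!\,\partial^{[l]}$ \cite[2.2.3]{berthelot},
hence all operators of order at most $p^m$. By Grothendieck's
existence theorem, a lattice of level $m$ is therefore the
completion of a $V$-flat coherent sheaf $\fG$ on $\fX$ with an
action of order $p^m$. If the connection on $\fG_K$ is trivial, so
is $\cE$.

Next we state the three results which we quote.

\begin{thm}[Esnault--Mehta {\cite[Theorem 1.1]{em}}]\label{thm:em}
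Let $Y$ be a connected projective smooth variety over an
algebraically closed field of characteristic $p$, with
$\pi_1^{\et}(Y)=1$. Then every $\cO_Y$-coherent module over the ring
of all differential operators of $Y$ is a direct sum of copies of
$\cO_Y$ with its natural action.
\end{thm}

The category of these modules is thus equivalent to that of finite
dimensional vector spaces. In particular, its short exact sequences
split.

\begin{thm}[Langer {\cite[Theorem 4.2]{langer}}]\label{thm:langer}
The $\mu$-semistable sheaves $G$ on $X$ with a given Hilbert
polynomial form a bounded family. Hence there is an integer $t$ such
that every $G(t)$ is globally generated and has no higher
cohomology.
\end{thm}

\begin{thm}[Grothendieck, see
{\cite[Theorems 5.14 and 5.8]{nitsure}}]\label{thm:groth}
{\rm (1)} Flat families of quotients of a fixed coherent sheaf on
$\fX$, with a given Hilbert polynomial, are represented by a
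projective $V$-scheme, the Quot scheme.

{\rm (2)} Let $A$ be a Noetherian $V$-algebra and let $M,\fF$ be
coherent sheaves on $\fX_A$, with $\fF$ flat over $A$. Then the
functor $R\mapsto\Hom(M_R,\fF_R)$ on $A$-algebras is represented by
an affine $A$-scheme $\bH(M,\fF)$ of finite type.
\end{thm}

Our main result makes no mention of convergence or Frobenius.

\begin{thm}\label{thm:main}
Assume $\pi_1^{\et}(X)=1$ and let $r\geq1$. There is an integer
$n\geq2$, depending only on $(\fX,\cO(1))$ and $r$, with the
following property. If $\fG$ is a $V$-flat coherent sheaf on $\fX$
with an action of order $n$, and $\fG/\varpi\fG$ is $\mu$-semistable
of rank $r$, then $(\fG_K,\nabla)\cong(\cO_{\fX_K},d)^r$.
\end{thm}

To state Shiho's theorems, suppose that the Frobenius of $k$ lifts
to an endomorphism $\sigma_V$ of $V$. It fixes $p$ and is bijective
on $k$, so it preserves the valuation and is an automorphism. Let
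$\fX^{[i]}$ be the base change of $\fX$ by $\sigma_V^i$, with the
induced polarization, and let $X^{[i]}$ be its special fiber. The
$i$-th Frobenius antecedent $\cE^{[i]}$ of $\cE$ is the convergent
isocrystal on $X^{[i]}/K$ whose pullback by the relative Frobenius
$X\lra X^{[i]}$ is $\cE$. Lattices of level $m$ and their reductions
have $j$-th antecedents for $j\leq m-\fe$, the $0$-th being the
object itself, where $\fe\in\N$ is minimal with $e\leq p^{\fe}(p-1)$
\cite{berthelot2}. We need these notions only to formulate the
hypotheses.

\begin{cor}[Shiho's theorems]\label{cor:shiho}
Assume $\pi_1^{\et}(X)=1$. A convergent isocrystal $\cE$ on $X/K$ is
trivial in each of the following cases.
\begin{itemize}
\item[{\rm (A)}] For infinitely many $m$, some $\cE^{[i(m)]}$ has a
lattice of level $m$ with $\mu$-stable reduction.
\item[{\rm (B)}] For infinitely many $m$, some $\cE^{[i(m)]}$ has a
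lattice of level $m$ whose reduction has semistable $j$-th Frobenius
antecedents for $0\leq j\leq l(m)$. Here $0\leq l(m)\leq m-\fe$ and
$l(m)\to\infty$.
\end{itemize}
\end{cor}

\begin{proof}
Let $r$ be the rank of $\cE$ and let $n$ be given by Theorem
\ref{thm:main}. The projection $\fX^{[i]}\lra\fX$ is an isomorphism
of polarized schemes over an automorphism of $V$. It identifies the
differential operators and the $\mu$-semistable sheaves on the two
sides, so the same $n$ works for every $\fX^{[i]}$.

Choose $m$ as in (A) or (B) with $p^m\geq n$. In both cases the
lattice has $\mu$-semistable reduction (in (B), take $j=0$). It
algebraizes to a sheaf on $\fX^{[i(m)]}$ with an action of order
$n$, so $\cE^{[i(m)]}$ is trivial by Theorem \ref{thm:main}. Its
pullback $\cE$ is then trivial too.
\end{proof}

\begin{rem}
The proof used only one lattice, of any level $m$ with $p^m\geq n$,
and only the $\mu$-semistability of its reduction. Shiho's
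applications to rank one isocrystals and to $F$-isocrystals
\cite[Corollaries 1.8, 1.10, 1.11]{shiho} are obtained by checking
(A) or (B), and we do not repeat those checks.
\end{rem}

\section{Proofs}

From now on $\pi_1^{\et}(X)=1$. We begin with two standard lemmas.

\begin{lem}\label{lem:spread}
Let $R$ be a Noetherian $V$-algebra, $\fp$ a prime of $R$ with
residue field $\kappa$, and $M$ an $R$-flat coherent sheaf on
$\fX_R$.
\begin{itemize}
\item[{\rm (1)}] If $H^1(M_{\kappa})=0$, the image of $H^0(M)$ spans
$H^0(M_{\kappa})$.
\item[{\rm (2)}] If a map $\cO^N\lra M$ is surjective $($resp.\
bijective$)$ on $\fX_{\kappa}$, then it is so on $\fX_{R[1/f]}$ for
some $f\notin\fp$.
\end{itemize}
\end{lem}

\begin{proof}
Part (1) is cohomology and base change
\cite[III, 12.11]{hartshorne}. In (2), the support of the cokernel
has closed image in $\Spec R$, and this image misses $\fp$ by
Nakayama's lemma. Once the map is surjective, its kernel commutes
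with base change because $M$ is flat, and the same argument applies
to the kernel.
\end{proof}

\begin{lem}\label{lem:zero}
{\rm (1)} A coherent sheaf of rank $r$ on $\fX_K$ with an integrable
connection has the same Hilbert polynomial as $\cO^r$.

{\rm (2)} We have $H^1(\fX_K,\cO)=0$ and $H^0(\fX_K,\Omega^1)=0$. In
particular, $d$ is the only connection on $\cO^r_{\fX_K}$.
\end{lem}

\begin{proof}
(1) In characteristic zero such a sheaf is locally free, and its de
Rham Chern classes of positive degree vanish. Apply Riemann--Roch.

(2) By Hodge theory and the Lefschetz principle, the dimensions of
the two spaces add up to that of
$H^1_{\et}(\fX_{\overline K},\Q_{\ell})$, where $\ell\neq p$. By
smooth proper base change, this space is
$H^1_{\et}(X,\Q_{\ell})=0$.
\end{proof}

We first treat sheaves on which all differential operators act.

\begin{prop}\label{prop:strat}
Every $V$-flat $\cO_{\fX}$-coherent $\cD_V$-module $M$ is a free
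$\cO_{\fX}$-module.
\end{prop}

\begin{proof}
Put $M_j=M/\varpi^jM$. Theorem \ref{thm:em} gives a $\cD_V$-linear
map $\varphi_1:\cO_{\fX}^r\lra M_1$ which induces an isomorphism
$\cO_X^r\cong M_1$.

We claim that any $\cD_V$-linear map $\varphi_j:\cO_{\fX}^r\lra M_j$
has a $\cD_V$-linear lift to $M_{j+1}$. Pulling back the exact
sequence $0\to M_1\xrightarrow{\varpi^j}M_{j+1}\to M_j\to0$ by
$\varphi_j$, we get an extension of $\cD_V$-modules
\[
0\lra M_1\lra L\lra\cO_{\fX}^r\lra0 .
\]
It stays exact modulo $\varpi$, since $\cO_{\fX}$ is $V$-flat, and
the reduced sequence splits by Theorem \ref{thm:em}. The resulting
map $L\to L/\varpi L\to M_1$ is a retraction. So the extension
itself splits, which proves the claim.

We obtain compatible maps $\varphi_j$ for all $j$. By the theorem on
formal functions they come from a map $\cO_{\fX}^r\lra M$, which is
bijective by Lemma \ref{lem:spread}(2).
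\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that the theorem fails. Then for every $m\geq2$ there is a
counterexample $\fG_m$ with an action of order $m$. By Lemma
\ref{lem:zero}(2), none of the sheaves $(\fG_m)_K$ is free.

\medskip\noindent
\emph{Step 1: one family contains the counterexamples.}
Let $P$ be the Hilbert polynomial of $\cO_X^r$. By flatness and
Lemma \ref{lem:zero}(1), every $\fG_m/\varpi\fG_m$ has Hilbert
polynomial $P$. Take $t$ as in Theorem \ref{thm:langer}. By Lemma
\ref{lem:spread}, $\fG_m(t)$ is generated by $P(t)$ global sections,
so $\fG_m$ defines a $V$-point of the Quot scheme of
$\cO(-t)^{P(t)}$ with polynomial $P$. Cover this scheme by finitely
many affine opens. Since $V$ is local, each $V$-point factors
through one of them. After passing to a subsequence and restricting
the actions, we may assume that all our points factor through the
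same open $\Spec A_0$. Let $\fF$ be the universal quotient on
$\fX_{A_0}$.

For $n\geq1$, consider the functor which sends a Noetherian
$A_0$-algebra $R$ to the set of actions of order $n$ on $\fF_R$.
Each identity in Definition \ref{def:action} equates two morphisms
from $\bH(\cD_{A_0,n}\otimes\fF,\fF)$ to one of the affine schemes
$\bH(\fF,\fF)$ and
$\bH(\cD_{A_0,a}\otimes\cD_{A_0,b}\otimes\fF,\fF)$. Hence the
functor is represented by a closed subscheme $\Spec A_n$ of
$\bH(\cD_{A_0,n}\otimes\fF,\fF)$. Restriction of actions gives
homomorphisms
\[
A_0\lra A_1\lra A_2\lra\cdots .
\]
The sheaf $\fG_m$ with its action is the pullback of $\fF$ by a
$V$-algebra homomorphism $x_m:A_m\lra V$. For $n\leq m$, we write
$x_m$ also for the composite $A_n\lra A_m\lra V$.

\medskip\noindent
\emph{Step 2: the limit is free.}
Fix a non-principal ultrafilter $\cU$ on $\N$. Let $I\subset V^{\N}$
be the ideal of sequences which tend to $0$ $\varpi$-adically along
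$\cU$. The terms of a sequence outside $I$ have a constant finite
valuation $j$ on some member of $\cU$, so modulo $I$ the sequence is
$\varpi^j$ times a unit. Moreover $\varpi$ is neither invertible nor
nilpotent modulo $I$. Thus $V^{\N}/I$ is a discrete valuation ring
containing $V$, with uniformizer $\varpi$. Its residue field $k'$ is
algebraically closed, since it is a quotient of $k^{\N}$, in which
every monic polynomial of positive degree has a root. Let $V'$ be
the completion of $V^{\N}/I$.

Finitely many terms do not affect the class of a sequence, so we can
define $V$-algebra homomorphisms
\[
x:A_n\lra V',\qquad a\longmapsto
\text{the class of }(x_m(a))_{m\gg0}.
\]
They are compatible as $n$ varies. Hence the $V'$-flat sheaf
$\fF_{V'}$ has compatible actions of all orders, that is, it is a
$\cD_{V'}$-module. The special fiber $X_{k'}$ of $\fX_{V'}$ is
connected and has trivial \'etale fundamental group
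\cite[X, 1.8]{sga1}. So Proposition \ref{prop:strat}, applied over
$V'$, shows that $\fF_{V'}$ is free.

\medskip\noindent
\emph{Step 3: return to the sequence.}
Let $\fp$ be the kernel of $x:A_0\lra V'$ and $\kappa$ its residue
field, so that $K\subset\kappa\subset\mathrm{Frac}\,V'$. The
evaluation map $H^0(\fF_{\kappa})\otimes_{\kappa}\cO\lra\fF_{\kappa}$
becomes bijective over $\mathrm{Frac}\,V'$, hence is bijective. Thus
$\fF_{\kappa}$ is free, and $H^1(\fF_{\kappa})=0$ by Lemma
\ref{lem:zero}(2). By Lemma \ref{lem:spread}, some global sections
of $\fF$ form a basis of $\fF_{\kappa}$, and they form a basis of
$\fF_{A_0[1/f]}$ for some $f\in A_0\setminus\fp$.

Since $x(f)\neq0$, we have $x_m(f)\neq0$ for some $m$. For this $m$,
the map $A_0\xrightarrow{x_m}V\subset K$ factors through $A_0[1/f]$.
Therefore $(\fG_m)_K$ is free, a contradiction.
\end{proof}

\begin{rem}
Semistability was used only to find the integer $t$ in Step 1. So
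Theorem \ref{thm:main} also holds when $\fG/\varpi\fG$ is instead
required to lie in a fixed bounded family of sheaves of rank $r$,
with $n$ depending on the family. The proof gives no explicit value
of $n$.
\end{rem}

\end{document}
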